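# Exchange instability of counter-oscillating wave packets for a coupled Gross-Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the coherent states of a trapped one-dimensional binary condensate are stable if the two species follow different trajectories, with large relative amplitude $A$. The usual miscibility condition is neither necessary nor sufficient for stability. Perturbations grow at the rate $\gamma/A$, where $\gamma$ is given by explicit finite matrices that describe a resonant exchange of atoms between the packets. If $\gamma>0$, an error of size $A^{-2}$ can change the width of a packet by order one in a time $(1+o(1))A\log A/\gamma$. If $\gamma=0$, the widths are preserved on this time scale. Away from resonances the shapes survive for times of order $A^{3/2}$, however immiscible the species are. For equal intraspecies couplings, the unstable window at the miscibility threshold is found in closed form and lies entirely on the miscible side. The results are proved for the full nonlinear equations, with no Thomas-Fermi approximation and no Gaussian ansatz.

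## I. Introduction:

Bose-Einstein condensation in a dilute gas was first observed in 1995 [1], and the Gross-Pitaevskii equation (GPE) has been the standard model of its dynamics ever since. Two-species condensates followed soon [2], and their couplings can now be tuned [3]. A uniform mixture at rest, with intraspecies couplings $g_1,g_2$ and interspecies coupling $g$, separates when [4]
$$g>\sqrt{g_1g_2}.\tag{1}$$
A trap shifts this threshold. The shift has been computed variationally and numerically [5], the bifurcation has been studied rigorously [6], and the threshold has recently been extended to excited states [7].

In a harmonic trap, the ground state of one species can travel along any classical trajectory without changing shape. These solutions are the coherent states of the GPE [8]. Pal and Bhattacharjee [9] gave each of two species its own trajectory and asked when the resulting state is stable. For $g_1=g_2$, in the Thomas-Fermi approximation, they found the condition (1). They also obtained an instability from a Gaussian ansatz (see also [10]). Their passage to moving frames, however, omits the relative displacement of the packets. It is exact only if the trajectories coincide, and the problem is then the stationary one of [5–7].

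When the trajectories differ, the packets collide twice per period. Such motion has been observed [11] and studied numerically and perturbatively [12]. Counterflow is known to destabilize uniform mixtures [13], and trapped bright solitons have been modelled by one kick per collision [14]. Rigorous results cover a single fast collision of solitons [15] and superpositions of semiclassical packets [16]. We know of no earlier stability criterion for coherent states with two centres.

Here we find this criterion at large amplitude. The mechanism is backscattering, related to the identical spin rotation effect [17], amplified by a sum resonance in the sense of Krein [18]. Sec. II gives the effect of one collision and the resulting criterion. Sec. III proves the criterion by following many collisions, and Sec. IV discusses its scope. The one-collision estimates are derived in the appendices.

## II. Coherent States with Two Centres:

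In oscillator units the coupled GPE is
$$i\partial_t\psi_j=H\psi_j+\big(g_j|\psi_j|^2+g|\psi_k|^2\big)\psi_j,\qquad H=\tfrac12(-\partial_x^2+x^2).\tag{2}$$
Throughout, $\{j,k\}=\{1,2\}$, $g_j>0$ and $g\in\mathbb R$. The atom numbers $\|\psi_j\|^2=N_j>0$ are arbitrary, and $N=N_1+N_2$. We write $\|\cdot\|$ for the $L^2$ norm, $\langle f,h\rangle=\int\bar fh$, $\|f\|_s=\|H^{s/2}f\|$ and $\langle x\rangle=(1+x^2)^{1/2}$. Positive constants $c,C$ do not depend on $A$ or on the solution.

We use the Strichartz estimate on bounded time intervals: a solution of $i\partial_tf=Hf+h$ is bounded in $L^\infty_tL^2_x\cap L^4_tL^\infty_x$ by $C(\|f(0)\|+\|h\|_{L^1_tL^2_x})$. It implies in the usual way that (2) is globally well posed in $L^2$ and preserves Schwartz functions [19].

Let $\phi_j>0$ be the ground state of species $j$ alone:
$$(H+g_j\rho_j)\phi_j=\mu_j\phi_j,\qquad \rho_j=\phi_j^2,\qquad \textstyle\int\rho_j=N_j.$$
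It is an even Schwartz function. For $z=q+ip$ put $D(z)f=e^{ip(x-q/2)}f(x-q)$, so that $e^{-itH}D(z)=D(ze^{-it})e^{-itH}$. The substitution $\psi_j=e^{-i\mu_jt}D(z_je^{-it})v_j$ gives
$$i\partial_tv_1=\big(H-\mu_1+g_1|v_1|^2+g|v_2(x+X)|^2\big)v_1,\qquad X=\mathrm{Re}\,[(z_1-z_2)e^{-it}],\tag{3}$$
and the mirror equation for $v_2$. The shift $X$ is what is missing in [9].

Only $z_1-z_2$ enters (3), so we put the centre of mass at rest and release the packets from their turning points:
$$\psi_j(0)=D(a_j)(\phi_j+u^0_j),\qquad a_1=AN_2/N,\quad a_2=-AN_1/N.\tag{4}$$
Here $u^0$ is any $L^2$ perturbation that leaves the atom numbers unchanged. We measure the distortion and the widths by
$$d(t)=\sum_j\inf_q\big\||\psi_j(t)|-\phi_j(\cdot-q)\big\|,\qquad W_j(t)^2=\inf_q\frac1{N_j}\int(x-q)^2|\psi_j|^2 .$$
The width of $\phi_j$ is denoted by $W_j^0$.

An atom of species $k$ that rides in packet $j$ has the energy levels
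$$(H+g\rho_j-\mu_j)e_{jm}=\omega_{jm}e_{jm},\qquad c_{jm}=\langle e_{jm},\phi_j\rangle .\tag{5}$$
The function $e_{jm}$ is real and normalized and has $m$ nodes. Only $m=0,2,4,\dots$ will be needed. For bounded $g$, each norm $\|e_{jm}\|_s$ grows polynomially in $m$, and $c_{jm}$ decays faster than any power. Appendix A shows that
$$0<\omega'_{jm}:=\partial_g\omega_{jm}=\int\rho_je_{jm}^2\le C(m+1)^{-1/2}.\tag{6}$$
Hence $\omega_{jm}-(m+\frac12-\mu_j)$ tends to zero as $m\to\infty$, and it never vanishes if $g\ne0$.

Now consider one half period. Suppose that
$$\psi_j(0)=G_j(\phi_j+u_j),\qquad G_j=e^{i\theta_j}D(z_j),\qquad z_1-z_2=A+ib,\quad |b|\le1 .$$
After the time $\pi$ we apply the reflection $\Pi$, a symmetry of (2) that returns each packet to its own side. We define $u^+$ by
$$\Pi\psi_j(\pi)=G_j^+(\phi_j+u_j^+),\qquad G_j^+=e^{-i\pi\mu_j-igN_k/A}\,G_j\,D(ia_jgN/A^3).\tag{7}$$
The atoms that travel in the wrong packet have the amplitudes
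$$y_{1m}=e^{-i\pi\omega_{1m}/2}\langle G_1e_{1m},G_2u_2\rangle,\qquad y_{2m}=e^{i\pi\omega_{2m}/2}\langle G_1u_1,G_2e_{2m}\rangle,\tag{8}$$
and $\|y\|\le\|u\|$. Put $s_j=\sum_mc_{jm}y_{jm}$ and $U=\mathrm{diag}(e^{-i\pi\omega_{1m}},e^{i\pi\omega_{2m}})$, and define
$$\begin{aligned}(\mathcal Ky)_{1m}&=-i\,[(2g_2-g)N_2\,y_{1m}+g\,c_{1m}s_2],\\ (\mathcal Ky)_{2m}&=+i\,[(2g_1-g)N_1\,y_{2m}+g\,c_{2m}s_1].\end{aligned}\tag{9}$$
The size of the whole perturbation is measured by a quadratic form
$$\mathcal N(u)=\|u\|^2+\mathrm{Re}\langle u,\mathcal Cu\rangle\asymp\|u\|^2,$$
constructed in Appendix B. The operator $\mathcal C=\mathcal C_1\oplus\mathcal C_2$ is real-linear, symmetric and independent of $A$ and $g$, and $H^{3/4}\mathcal C$ is bounded. Appendix C proves the following.

**Proposition.** *Let $g$ lie in a bounded set. Put $\delta=\|u\|+A^{-3}$ and $r=A^{-3}+A^{-3/2}\delta+\delta^2$. For large $A$ and small $\delta$ we have $\|u^+\|\le C\delta$ and*
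$$\big\||\psi_j(t)|-\phi_j(\cdot-\mathrm{Re}\,z_je^{-it})\big\|\le C(\delta+A^{-2}),\qquad0\le t\le\pi,\tag{10}$$
$$\big|[y^+-U(1+\mathcal K/A)y]_{jm}\big|\le C(m+1)^Cr,\tag{11}$$
$$\mathcal N(u^+)-\mathcal N(u)=\tfrac2A\mathrm{Re}\langle y,\mathcal Ky\rangle+O(\delta r).\tag{12}$$

Since $\mathrm{Re}\langle y,\mathcal Ky\rangle=2g\,\mathrm{Im}(\bar s_1s_2)$, only the exchange of atoms can feed a perturbation at order $1/A$. Successive collisions add in phase when
$$\omega_{1m}+\omega_{2n}\in2\mathbb Z .\tag{13}$$
To resolve these resonances we write $g=g_*+\lambda/A$, with $g_*\neq0$ and $\lambda$ fixed. Let $U_*$ be $U$ at $g_*$, and let $P_\zeta$ be the projection on its eigenvalue $\zeta$. Each $P_\zeta$ has finite rank, by the remark after (6). Let $\mathcal K'$ be $\mathcal K$ at $g_*$, with the diagonal constants replaced by
$$\alpha_{jm}=(2g_k-g_*)N_k+\pi\lambda\,\omega'_{jm}.\tag{14}$$
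The growth exponent is
$$\gamma=\frac1\pi\sup_\zeta\,\max\mathrm{Re}\,\mathrm{spec}\,M_\zeta,\qquad M_\zeta=P_\zeta\mathcal K'P_\zeta .\tag{15}$$
The spectrum of $M_\zeta$ is symmetric about the imaginary axis, so $\gamma\ge0$. If (13) has no solution at $g_*$, then $\gamma=0$. By (6), this is so for all but countably many $g_*$. A block that contains a single resonant pair $(m,n)$ contributes
$$\frac1\pi\Big[g_*^2c_{1m}^2c_{2n}^2-\tfrac14(\alpha_{1m}+\alpha_{2n})^2\Big]_+^{1/2}.\tag{16}$$

**Theorem 1.** *Let $g=g_*+\lambda/A$ and $\epsilon>0$. There are $c,C$ such that the following holds for large $A$.*

*(a) Every solution with data (4) satisfies*
$$d(t)\le C(\|u^0\|+A^{-2})\,e^{(\gamma+\epsilon)t/A}\tag{17}$$
*for all $t\ge0$ at which the right side is at most $c/A$.*

*(b) Suppose $\gamma>\epsilon$. There are Schwartz data with $\|u^0\|\le CA^{-2}$ and $\|u^0\|_1\le C/A$, and a time $T\in\pi\mathbb N$ with $T\le A\log A/(\gamma-\epsilon)$, such that $d(T)\ge c/A$ and $W_k(T)\ge W_k^0+c$ for one of the species.*

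Together, (a) and (b) show that the shortest lifetime under perturbations of order $A^{-2}$ is $(1+o(1))A\log A/\gamma$. Away from resonance the packets live much longer.

**Theorem 2.** *Fix $g$ and suppose that*
$$\inf_{m,n}\mathrm{dist}(\omega_{1m}+\omega_{2n},2\mathbb Z)>0.\tag{18}$$
*For large $A$ and $\|u^0\|\le A^{-3/2}$,*
$$\big\||\psi_j(t)|-\phi_j(\cdot-a_j\cos\Omega t)\big\|\le CA^{-3/2}\quad\text{for }0\le t\le cA^{3/2},\qquad\Omega=1-\frac{gN}{\pi A^3}.\tag{19}$$

If $\mu_1+\mu_2$ is not an odd integer, (18) holds for all but countably many $g$. To see this, put $\omega_{j\infty}=\frac12-\mu_j$. Then (18) fails only if (13) holds for some $m,n\le\infty$. The pair $(\infty,\infty)$ is excluded by the assumption, and for every other pair the sum is strictly increasing in $g$.

**Corollary.** *Consider data with $\|u^0\|\le A^{-3/2}$ and $\|u^0\|_1\le A^{-1/2}$. If $\gamma=0$, then for every $K$ we have $W_j(n\pi)\to W_j^0$ as $A\to\infty$, uniformly in the data and in $0\le n\le KA\log A$. Under (18) the same holds for $n\pi\le cA^{3/2}$.*

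The data of Theorem 1(b) belong to this class. Thus $\gamma>0$ is necessary and sufficient for a width instability on the time scale $A\log A$.

We now specialize to $g_1=g_2=g_*$, the threshold found in [9]. Here $e_{j0}=\phi_j/\sqrt{N_j}$ and $\omega_{j0}=0$, and $c_{jm}=0$ for $m>0$. Only the pair $(0,0)$ is coupled. With $J=\sum_jN_j^{-1}\int\rho_j^2$, Eq. (16) gives
$$\gamma=\frac1\pi\Big[g_*^2N_1N_2-\tfrac14(g_*N+\pi\lambda J)^2\Big]_+^{1/2}.$$
The state is therefore unstable exactly when
$$\big(\sqrt{N_1}-\sqrt{N_2}\big)^2<\pi JA\Big(1-\frac g{g_*}\Big)<\big(\sqrt{N_1}+\sqrt{N_2}\big)^2 .\tag{20}$$
The whole window lies at $g<\sqrt{g_1g_2}$, on the side opposite to (1). As a check, at $\lambda=0$ the vector $(y_{10},y_{20})=(\sqrt{N_1},-\sqrt{N_2})$ is annihilated by $\mathcal K$, as spin rotation symmetry requires.

There are further windows. Take $g_1=g_2$ and $N_1=N_2$, and drop the index $j$. The level $\omega_0(g)$ increases to infinity with $g$, so it is an integer for infinitely many $g_*>0$. In the block containing $m=0$, a real $\tau>0$ is an eigenvalue if
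$$g_*^2\Big|\sum_m\frac{c_m^2}{\alpha_m-i\tau}\Big|^2=1.$$
Choose $\lambda$ so that $\alpha_0=0$. Since $c_0\neq0$, the left side runs from $\infty$ to $0$ as $\tau$ increases. Each such $g_*$ therefore carries an open interval of unstable $\lambda$.

## III. Evolution of the Wave Packets through Repeated Collisions:

We iterate the Proposition and write $u^n$ for the perturbation after $n$ half periods. By (7) the centres are then $z_j=a_j(1+ingN/A^3)$, so $|b|\le1$ for $n\le A^{3/2}$. All the times below lie in this range.

For Theorem 1 we construct a Lyapunov-Chetaev function. For an operator $B$ we write $\mathrm{Re}\,B=(B+B^\dagger)/2$. Fix $\sigma>0$ that is not the real part of an eigenvalue of any $M_\zeta$. Choose $\nu\in(0,1]$ with $\mathcal N(u)\ge\nu\|u\|^2$, and put $c_1=\min(1,2\sigma\nu)$.

The operator $\mathrm{Re}\,\mathcal K'$ has rank at most two. Hence there is a finite set $\mathcal Z$ such that $\|2\,\mathrm{Re}\,M_\zeta\|\le c_1/8$ for $\zeta\notin\mathcal Z$. For $\zeta\in\mathcal Z$, Lyapunov's construction on the stable and unstable subspaces of $M_\zeta-\sigma$ gives a Hermitian matrix $Q_\zeta$ with
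$$2\,\mathrm{Re}\,[Q_\zeta(M_\zeta-\sigma)]\le-1.\tag{21}$$
It is positive definite if all eigenvalues of $M_\zeta$ have real part below $\sigma$. It is negative on any eigenvector whose eigenvalue has real part above $\sigma$. Put
$$P=\sum_{\zeta\in\mathcal Z}P_\zeta,\qquad Q=\bigoplus_{\zeta\in\mathcal Z}Q_\zeta,\qquad F_0=Q-P .$$

Next we remove the non-resonant terms. The operator $Y=2\,\mathrm{Re}\,[(1+F_0)\mathcal K']$ has finite rank. Choose a finite set $\mathcal Z'\supset\mathcal Z$ whose projection $P'$ satisfies $\|Y-P'YP'\|\le c_1/8$. Define
$$F_1=\sum_{\zeta\ne\zeta'\in\mathcal Z'}\frac{P_\zeta YP_{\zeta'}}{1-\bar\zeta\zeta'},\qquad\mathcal L=\mathcal N(u)+\langle y,(F_0+F_1/A)y\rangle .\tag{22}$$
Then $F_0$ commutes with $U_*$, and
$$Y+U_*^\dagger F_1U_*-F_1=\sum_{\zeta\in\mathcal Z'}P_\zeta YP_\zeta+(Y-P'YP')\le2\sigma Q-P+\frac{c_1}4 .$$
Moreover $P'U(1+\mathcal K/A)=P'U_*(1+\mathcal K'/A)+o(1/A)$, and $\mathcal K\to\mathcal K|_{g_*}$ in norm. Thus (11) and (12) give
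$$\mathcal L^+-\mathcal L\le\frac1A\Big[2\sigma\langle y,Qy\rangle-\|Py\|^2+\Big(\frac{c_1}4+o(1)\Big)\|u\|^2\Big]+C\delta r .$$

Write $u=u'+u''$, where $u'$ is the orthogonal projection of $u$ on the finitely many functions $G_k^{-1}G_je_{jm}$ counted by $P$. Then $\|u'\|=\|Py\|$. These functions lie at distance $A$ from the origin, so (A1) gives $\|\mathcal Cu'\|\le CA^{-3/2}\|u'\|$. Therefore
$$\mathcal L=\langle y,Qy\rangle+\mathcal N(u'')+O(\|u\|^2/A).\tag{23}$$
Since $2\sigma\mathcal N(u'')+\|u'\|^2\ge c_1\|u\|^2$, we obtain for large $A$
$$\mathcal L^+\le\Big(1+\frac{2\sigma}A\Big)\mathcal L-\frac{c_1}{2A}\|u\|^2+C\delta r .$$
If $\|u\|\le c_2/A$ with $c_2$ small, Young's inequality bounds $C\delta r$ by $c_1\|u\|^2/(2A)+C'A^{-5}$. With $\tilde{\mathcal L}=\mathcal L+C'A^{-4}/(2\sigma)$ we arrive at
$$\tilde{\mathcal L}^+\le(1+2\sigma/A)\,\tilde{\mathcal L}\qquad\text{whenever }\|u\|\le c_2/A.\tag{24}$$
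We treat three cases and then return to the widths.

### A. $\sigma>\pi\gamma$:

Take $\sigma=\pi(\gamma+\epsilon)$. Then $Q$ is positive definite, and (23) gives $\mathcal L\asymp\|u\|^2$. Iterating (24),
$$\|u^n\|\le C(\|u^0\|+A^{-2})e^{\sigma n/A}\tag{25}$$
as long as the right side is at most $c_2/A$. With (10), this proves Theorem 1(a).

### B. $\sigma<\pi\gamma$:

Take $\pi(\gamma-\epsilon/2)<\sigma<\pi\gamma$. Some $M_\zeta$ has a unit eigenvector $v$ whose eigenvalue has real part above $\sigma$. This $\zeta$ belongs to $\mathcal Z$, and $\langle v,Qv\rangle<0$.

Choose $u'$ with amplitudes $C_1A^{-2}v$. Add $O(A^{-4})$ multiples of $\phi_j$ to restore the atom numbers. These data are Schwartz functions and satisfy the stated bounds. For large $C_1$, (23) gives $\tilde{\mathcal L}\le-A^{-4}$ at $n=0$. By (24),
$$-\mathcal L\ge A^{-4}(1+2\sigma/A)^n$$
up to and including the first $n$ with $\|u^n\|>c_2/A$. Up to that step $|\mathcal L|\le CA^{-2}$. The step therefore exists and satisfies $n\le(A/\sigma)(\log A+C)$. So $T=n\pi$ obeys the stated bound.

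At time $T$ we have $\mathcal L<0$, and (23) forces $\|Py\|\ge c\|u^n\|\ge c/A$. Hence one of finitely many amplitudes $y_{jm}$ is at least $c/A$ in modulus. Place the origin at the centre of packet $k$, and let $q_j=\pm A$ be the centre of the other packet. Because $e_{jm}$ and $\phi_k$ decay rapidly,
$$\int_{|x-q_j|\le A^{1/4}}|\psi_k|^2\ge\frac c{A^2},\qquad\big\||\psi_k|-\phi_k\big\|\le\frac CA.\tag{26}$$
The first bound gives $\||\psi_k|-\phi_k(\cdot-q)\|\ge c/A$ for $|q|\le A/2$. The second gives it for all other $q$. Thus $d(T)\ge c/A$.

By the second bound, the interval $|x|\le A^{1/4}$ contributes at least
$$N_k[(W_k^0)^2+q^2]-CA^{-1/2}(1+q^2)$$
to $\int(x-q)^2|\psi_k|^2$. For $|q|\ge1$ this exceeds $N_k(W_k^0)^2$ by a constant. For $|q|\le1$ the first bound in (26) adds a constant. This proves Theorem 1(b).

### C. No resonance:

Assume (18) with $g$ fixed. The matrix $2\,\mathrm{Re}\,\mathcal K$ only connects $(1,m)$ with $(2,n)$, and its entries have modulus $2|g\,c_{1m}c_{2n}|$. Dividing them by the factors $1-\bar\zeta\zeta'$ of (22) gives a Hermitian $F_1$ with rapidly decaying entries and
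$$U^\dagger F_1U-F_1=-2\,\mathrm{Re}\,\mathcal K .$$
The form $\mathcal L=\mathcal N(u)+\langle y,F_1y\rangle/A$ is comparable to $\|u\|^2$. By (11) and (12), $\mathcal L^+-\mathcal L=O(\delta r)$.

While $\|u\|\le C_1A^{-3/2}$, with $C_1\ge1$, we have $\delta r\le CC_1^3A^{-9/2}$. Hence
$$\|u^n\|^2\le CA^{-3}\big(1+C_1^3nA^{-3/2}\big).$$
Choosing $C_1$ large and then $c$ small closes the induction for $n\le cA^{3/2}$. For $n\pi\le t\le(n+1)\pi$, the centre $\mathrm{Re}\,[a_j(1+ingN/A^3)e^{-it}]$ differs from $a_j\cos\Omega t$ by $O(A^{-2})$. With (10), this proves Theorem 2.

### D. Widths in the stable cases:

The energy
$$\mathcal E=\sum_j\Big(\langle\psi_j,H\psi_j\rangle+\frac{g_j}2\int|\psi_j|^4\Big)+g\int|\psi_1\psi_2|^2$$
is conserved. Insert $\psi_j=G_j(\phi_j+u_j^n)$, and use
$$D(z)^{-1}HD(z)=H+qx-ip\partial_x+|z|^2/2,\qquad\textstyle\int|u|^4\le C\|u\|^3\|u\|_1 .$$
The sum $\sum N_j|z_j|^2$ changes by $O(b^2)=O(1/A)$. So, with a constant $\mathcal E_A$ independent of $n$,
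$$\mathcal E=\mathcal E_A+\|u^n\|_1^2+O\big(A\|u^n\|(1+\|u^n\|_1)+A^{-1}\big).$$
In the setting of the Corollary, $A\|u^n\|\to0$. This follows from (25) with $\epsilon=1/(4\pi K)$, or from case C. Comparison with $n=0$ gives $\|u^n\|_1\to0$, and hence $W_j(n\pi)\to W_j^0$.

## IV. Discussion:

For widely separated trajectories, the stability question raised in [9] is decided by the exponent (15) and not by the condition (1). Strongly immiscible packets generically pass through each other about $A^{3/2}$ times with their shapes intact. Miscible packets lose their widths inside the window (20). Both statements hold at any fixed atom numbers, including the Thomas-Fermi regime.

The results have limits. They concern the one-dimensional mean-field equation, and the required size of $A$ depends on the couplings and atom numbers. Stability is proved for long but finite times. The instability is followed until a width has changed by order one, when the exchanged fraction of atoms is still only of order $A^{-2}$. The later evolution, and the passage from (20) to the stationary threshold as $A$ decreases, remain open.

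## Appendix A: Derivation of Eq. (6) and of the collision rules:

The formula for $\omega'_{jm}$ is the Hellmann-Feynman relation. Let $e=e_{jm}$, $V=x^2/2+g\rho_j$ and $\beta=\arctan x$. Multiplying (5) by $\beta e'+\beta'e/2$ and integrating gives
$$\int\beta'e'^2=\int\Big(\tfrac14\beta'''+\beta V'\Big)e^2\le C\sqrt{m+1}.$$
Multiplying (5) by $\rho_je$ gives $(\omega_{jm}+\mu_j)\int\rho_je^2=\frac12\int\rho_je'^2+O(1)$. Since $\rho_j\le C\beta'$ and $\omega_{jm}=m+O(1)$, Eq. (6) follows.

The annihilation operator obeys $[\mathfrak a,D(z)]=zD(z)/\sqrt2$. Applying this twice, and interpolating with the trivial case $s=0$, gives
$$\|H^{-s/2}D(z)H^{-s/2}\|\le C|z|^{-s},\qquad0\le s\le2.\tag{A1}$$

For $f_i\in L^2$ put $f_i(\tau)=e^{-i\tau H}f_i$ and
$$I(f_1,f_2;f_3,f_4)=\int_{-\pi/2}^{\pi/2}\!\!\int\overline{f_1(\tau)f_2(\tau)}\,f_3(\tau)f_4(\tau)\,dx\,d\tau .$$
We evaluate this in the oscillator basis $h_n$ of the relative coordinate $(x_1-x_2)/\sqrt2$, as in the two-atom problem [20]. The contact interaction has matrix elements $h_n(0)h_{n'}(0)/\sqrt2$. They vanish unless $n$ and $n'$ are even, and the time integral then selects $n=n'$. Therefore
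$$I=\big\langle f_1\otimes f_2,(1+\mathcal P)\kappa(\hat n)\,f_3\otimes f_4\big\rangle,\qquad\kappa(n)=\frac{\Gamma(\frac{n+1}2)}{2\sqrt2\,\Gamma(\frac n2+1)}=\frac1{2\sqrt n}+O(n^{-3/2}).$$
Here $\mathcal P$ swaps the two variables and $\hat n$ is the relative number operator. This is a trapped analogue of the bilinear identity of [21].

Let $D_j=D(z_j)$ with $A\le|z_1-z_2|\le A+1$. We need two rules. If $f_1=D_1f$ and $f_2=D_2h$, then
$$I=\frac{\langle f_1,f_3\rangle\langle f_2,f_4\rangle+\langle f_1,f_4\rangle\langle f_2,f_3\rangle}A+O\big(A^{-3/2}\|f\|_{3/2}\|h\|_2\|f_3\|\|f_4\|\big).\tag{A2}$$
If $f_1=D_1f$, $f_2=D_1h$ and $f_3=D_2\tilde h$, then
$$|I|\le CA^{-2}\|f\|_2\|h\|_2\|\tilde h\|_2\|f_4\|.\tag{A3}$$
By symmetry, one may interchange the centres, the members of a pair, or (after conjugation) the two pairs.

To prove (A2), let $\Psi=D_1f\otimes D_2h$. The displacement shifts the relative annihilation operator $\mathfrak a$ by $\alpha=(z_1-z_2)/2$. Hence
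$$\|(\hat n-A^2/4)\Psi\|\le CA\|f\|_2\|h\|_2,\qquad\|(\mathfrak a^\dagger-\bar\alpha)^2\Psi\|\le C\|f\|_2\|h\|_2 .$$
For $n\ge A^2/16$ we have $|\kappa(n)-1/A|\le CA^{-3}(|n-A^2/4|+1)$. Let $\Theta$ project on $n<A^2/16$. Then $\Theta\mathfrak a^\dagger=\Theta\mathfrak a^\dagger\Theta$ has norm at most $A/4$, while $|\alpha|\ge A/2$. So
$$(A/4)^2\|\Theta\Psi\|\le\|(\mathfrak a^\dagger-\bar\alpha)^2\Psi\|.$$
These bounds give $\|(\kappa-1/A)\Psi\|\le CA^{-2}\|f\|_2\|h\|_2$. Interpolating in $f$ with the trivial $L^2$ bound proves (A2).

For (A3), note that $(1+\mathcal P)\kappa$ is bounded and commutes with $D_1\otimes D_1$ and with $H\otimes1+1\otimes H$. Then apply (A1) with $s=2$ in the first variable.

## Appendix B: Derivation of the form $\mathcal N$:

We treat one species and drop its index. Put $L_-=H+g_j\rho-\mu\ge0$ and $L_+=L_-+2g_j\rho>0$. The Bogoliubov equation for $w=a+ib$ is
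$$i\partial_tw=Bw:=L_+a+iL_-b .$$
Let $\mathsf P$ project on $\phi^\perp$, and put
$$\beta=L_+^{-1}\phi,\qquad a_\perp=a-\frac{\langle\phi,a\rangle}{\langle\phi,\beta\rangle}\beta,\qquad b_\perp=\mathsf Pb .$$
On $\phi^\perp$ define $\mathsf S=L_->0$ and $\mathsf W=2g_j\mathsf P\rho\mathsf P\ge0$. Then $\dot a_\perp=\mathsf Sb_\perp$ and $\dot b_\perp=-(\mathsf S+\mathsf W)a_\perp$.

Following the usual diagonalization [22], put
$$\mathsf M=\mathsf S^2+\mathsf S^{1/2}\mathsf W\mathsf S^{1/2},\qquad\mathsf G=\mathsf S^{-1/2}\mathsf M^{1/2}\mathsf S^{-1/2}.$$
Since $\mathsf S^2\le\mathsf M\le C\mathsf S^2$, we have $1\le\mathsf G\le C$. The form
$$\mathcal N(w)=\langle a_\perp,\mathsf Ga_\perp\rangle+\langle b_\perp,\mathsf G^{-1}b_\perp\rangle+\langle\phi,a\rangle^2+\langle\beta,b\rangle^2$$
is thus comparable to $\|w\|^2$, and it is reflection invariant. For a pair we add the two forms.

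The function $f=\mathsf S^{-1/2}a_\perp$ obeys $\ddot f=-\mathsf Mf$. The first two terms of $\mathcal N$ equal $\langle f,\mathsf M^{1/2}f\rangle+\langle\dot f,\mathsf M^{-1/2}\dot f\rangle$, which is conserved. Hence, along the Bogoliubov flow,
$$\dot{\mathcal N}=-2\langle\beta,b\rangle\langle\phi,a\rangle.\tag{B1}$$

It remains to bound $H^{3/4}\mathcal C$. Let $\mathsf R=(\mathsf S^2+\tau^2)^{-1}$. The integral formula for the square root and the resolvent identity give
$$\mathsf G-1=\frac2\pi\int_0^\infty\tau^2\,\mathsf R\mathsf W^{1/2}\big(1+\mathsf W^{1/2}\mathsf S\mathsf R\mathsf W^{1/2}\big)^{-1}\mathsf W^{1/2}\mathsf R\,d\tau .$$
We have $\|\mathsf S^{3/4}\mathsf R\|\le C\langle\tau\rangle^{-5/4}$ and $\|\mathsf R\|\le C\langle\tau\rangle^{-2}$. So $\mathsf S^{3/4}(\mathsf G-1)$ is bounded, and so is $\mathsf S^{3/4}(\mathsf G^{-1}-1)=-\mathsf S^{3/4}(\mathsf G-1)\mathsf G^{-1}$. The other terms in $\mathcal C$ have finite rank, with range in the domain of $H^{3/4}$. This proves the claim.

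## Appendix C: Derivation of Eqs. (10)–(12):

By density we may take Schwartz data. We write formulas for one species; those for the other are their mirror images. Put
$$\tau=t-\pi/2,\qquad G_j(t)=e^{i\theta_j-i\mu_jt}D(z_je^{-it}).$$
Since $X=A\cos t+b\sin t$, we have on $[0,\pi]$
$$\langle X\rangle\asymp\langle A\tau\rangle,\qquad|1+\dot X/A|\le C\langle X\rangle^2/A^2.\tag{C1}$$

**1. The unperturbed collision.** Define
$$S_1=\frac gA\int_{x+X}^\infty\rho_2,\qquad S_2=\frac gA\int_{-\infty}^{x-X}\rho_1 .$$
The substitution $v_1\to e^{-iS_1}v_1$ in (3) replaces the potential $g\rho_2(x+X)$ by the symmetric operator
$$V_1=iS_1'\partial_x+\tfrac i2S_1''+\tfrac12S_1'^2+g(1+\dot X/A)\rho_2(x+X).$$
We have $\langle X\rangle\le2\langle x\rangle\langle x+X\rangle$ and $\|\langle x\rangle^{1/2}f'\|+\|\langle x\rangle^{3/2}f\|\le C\|f\|_{3/2}$. With (C1) these give
$$\|V_1f\|\le CA^{-1}\langle X\rangle^{-1/2}\|f\|_{3/2}.\tag{C2}$$
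For Schwartz $f$, $V_1f$ is $O(A^{-1}\langle X\rangle^{-3})$ in every norm $\|\cdot\|_s$. The last two terms of $V_1$ contribute only $O(A^{-2}\langle X\rangle^{-3})$.

Let $\chi_1$ solve $i\partial_t\chi_1=B_1\chi_1+V_1\phi_1$ with $\chi_1(0)=0$. Then $\|\chi_1\|_s=O(A^{-2})$ for every $s$. Also $\mathrm{Re}\langle\phi_1,\chi_1\rangle=0$, because $L_-\phi_1=0$ and $V_1$ is symmetric.

In Duhamel's formula for $\chi_1(\pi)$, we may apply the whole source at $t=\pi/2$, at the cost $O(A^{-3})$. By (C1), any Schwartz function $h$ satisfies
$$\int_0^\pi h(x+X)\,dt=\frac1A\int h+O(A^{-3}\langle x\rangle^C).$$
The integrated source is therefore $-gN_2A^{-2}\phi_1'+O(A^{-3})$. The Bogoliubov equation has the exact solution $-\phi_1'\cos t-ix\phi_1\sin t$. Hence $\chi_1(\pi)=-igN_2A^{-2}x\phi_1+O(A^{-3})$, and
$$\Pi(\phi_j+\chi_j(\pi))=D(ia_jgN/A^3)\phi_j+O(A^{-3}).\tag{C3}$$

**2. The perturbation.** Write $\psi_j=G_j(t)e^{-iS_j}(\phi_j+\chi_j+w_j)$. Then
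$$i\partial_tw_1=B_1w_1+V_1w_1+2g\phi_1\,(\phi_2\,\mathrm{Re}\,w_2)(x+X)+R_1.\tag{C4}$$
The remainder consists of $V_1\chi_1$, the term $2g\phi_1(\phi_2\,\mathrm{Re}\,\chi_2)(x+X)$, and terms at least quadratic in $(\chi,w)$. So $\|R\|_{L^1L^2}\le C(A^{-3}+|||w|||^2)$ while the norm $|||w|||$ in $L^\infty L^2\cap L^4L^\infty$ is at most one.

In the laboratory frame put $\Phi_j=G_j(t)e^{-iS_j}\phi_j$ and $\eta_j=G_j(t)e^{-iS_j}w_j$. Then (C4) becomes
$$i\partial_t\eta_j=\big(H+2g_j|\Phi_j|^2+g|\Phi_k|^2\big)\eta_j+g_j\Phi_j^2\bar\eta_j+g\Phi_j(\bar\Phi_k\eta_k+\Phi_k\bar\eta_k)+G_j(t)e^{-iS_j}R_j.\tag{C5}$$
At $t=0$ we have $|S_j|\le C_lA^{-1-l}\langle x\rangle^l$ for every $l\ge0$. At $t=\pi$ the same holds for $S_j-gN_k/A$. In particular $w_j(0)=e^{iS_j}u_j+O(A^{-3})$.

The coefficients in (C5) are bounded. The Strichartz estimate, Gronwall's inequality and a continuity argument give
$$|||w|||\le C\delta,\qquad\|R\|_{L^1L^2}\le Cr .$$
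This proves (10). Conservation of $N_j$ gives
$$|\mathrm{Re}\langle\phi_j,w_j\rangle|=\tfrac12\|\chi_j+w_j\|^2\le Cr.\tag{C6}$$
By (7) and (C3),
$$u_j^+=\mathcal U_jw_j(\pi)+O(A^{-3}),\qquad\mathcal U_j=D(-ia_jgN/A^3)\,\Pi\,e^{-i(S_j(\pi)-gN_k/A)} .$$
The operator $\mathcal U_j$ is unitary, and $\|(\mathcal U_j^\dagger-\Pi)f\|\le CA^{-2}\|f\|_1$. Hence $\|u^+\|\le C\delta$ and
$$\mathcal N(u^+)=\mathcal N(w(\pi))+O(\delta r),\qquad\mathcal N(u)=\mathcal N(w(0))+O(\delta r).\tag{C7}$$

**3. Reduction to the collision rules.** Put
$$E=e^{-i\omega_{1m}t}G_1(t)e_{1m},\qquad\xi_j=G_j(t)e^{-iS_j}\mathcal C_jw_j .$$
Each quartic integral below has two factors among $\Phi_1,\Phi_2,E$ that sit at different centres. Their product is uniformly $O(\langle X\rangle^{-3})$, and we estimate the other two factors in $L^2$.

We replace every factor by its evolution under $e^{-i\tau H}$ from $t=\pi/2$, dropping $e^{-iS_j}$ in $\Phi_j$ and $\xi_j$. The errors are as follows.

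- For $\Phi_j$ and $E$ the error is $O(|\tau|+1/A)$ in polynomially weighted supremum norms about the moving centre. For $E$ the constant is polynomial in $m$.
- For $\eta_j$ it is $O(|\tau|\delta+r)$ in $L^2$, by (C5).
- For $\xi_j$ it is $O((|\tau|^{3/4}+1/A)\delta+r)$ in $L^2$. Indeed, the product of $e^{-i\tau(H-\mu_j)}-1$ with $\mathcal C_j$, in either order, has norm $O(|\tau|^{3/4})$.

Since $\int\langle X\rangle^{-3}|\tau|^{3/4}dt=O(A^{-7/4})$, the replacement costs $O((m+1)^Cr)$ in step 4 and $O(\delta r)$ in step 5. Each integral then has the form $I$ of Appendix A.

**4. Proof of (11).** The function $E$ solves $i\partial_tE=(H+g|\Phi_1|^2)E$. By (C5),
$$i\frac d{dt}\langle E,\eta_2\rangle=\big\langle E,\;2g_2|\Phi_2|^2\eta_2+g_2\Phi_2^2\bar\eta_2+g\Phi_2\bar\Phi_1\eta_1+g\Phi_2\Phi_1\bar\eta_1+G_2(t)e^{-iS_2}R_2\big\rangle .$$
A crude bound shows that $\langle E,\eta_2\rangle$ varies by $O((m+1)^C(\delta/A+r))$, and the same holds for the other species. Expanding $\phi_j$ in the $e_{jm}$, we find at $t=\pi/2$
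$$\langle\Phi_1,\eta_2\rangle=s_1+O(\delta/A+r),\qquad\langle\eta_1,\Phi_2\rangle=s_2+O(\delta/A+r).\tag{C8}$$

Now integrate over $[0,\pi]$. The second and third terms are negligible by (A3). We apply (A2) to the first and fourth, and discard overlaps between different centres by (A1). Using $\langle E,\eta_2\rangle(0)=e^{i\pi\omega_{1m}/2}y_{1m}+O(A^{-3})$, we get
$$e^{-i\pi\omega_{1m}/2}\langle E,\eta_2\rangle(\pi)=y_{1m}-\frac iA\big[2g_2N_2y_{1m}+gc_{1m}s_2\big]+O((m+1)^Cr).$$
Since $e_{1m}$ is even, (7) and (8) show that $y_{1m}^+$ is $e^{-i\pi\omega_{1m}+igN_2/A}$ times the left side, up to the same error. The phase $gN_2/A$ turns $2g_2$ into $2g_2-g$. This is (11) for $j=1$. Interchanging the species and conjugating gives $j=2$.

**5. Proof of (12).** Differentiate $\mathcal N(w)$ using (C4), and integrate over $[0,\pi]$.

The terms $B_jw_j$ contribute $O(\delta r)$ by (B1) and (C6), and so do the remainders $R_j$. Since $V_j$ is symmetric, it contributes only $2\,\mathrm{Im}\int\langle V_j\mathcal C_jw_j,w_j\rangle dt$. This is $O(A^{-3/2}\delta^2)$ by (C2).

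The coupling term paired with $\mathcal C_jw_j$ gives
$$2g\,\mathrm{Im}\iint\bar\xi_j\Phi_j(\bar\Phi_k\eta_k+\Phi_k\bar\eta_k).$$
We apply (A2) to the pair $(\xi_j,\Phi_k)$ in the first term and to the pair $(\Phi_j,\Phi_k)$ in the second. By (A1), the double integral equals $2A^{-1}\langle\xi_j,\Phi_j\rangle\,\mathrm{Re}\langle\Phi_k,\eta_k\rangle+O(\delta r)$ at $t=\pi/2$. This is $O(\delta r)$ by (C6).

Finally, pair the coupling term with $w_j$ and sum over $j$. The terms without $\bar\eta_1\bar\eta_2$ cancel, and (A2) gives
$$4g\,\mathrm{Im}\iint\Phi_1\Phi_2\bar\eta_1\bar\eta_2=\frac{4g}A\mathrm{Im}\big[\langle\eta_1,\Phi_1\rangle\langle\eta_2,\Phi_2\rangle+\langle\eta_1,\Phi_2\rangle\langle\eta_2,\Phi_1\rangle\big]_{t=\pi/2}+O(\delta r).$$
The first product is real up to $O(\delta r)$, by (C6). By (C8), the second yields $(4g/A)\,\mathrm{Im}(\bar s_1s_2)=(2/A)\,\mathrm{Re}\langle y,\mathcal Ky\rangle$, up to $O(\delta r)$. With (C7), this proves (12).
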